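\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BR}{\overline{B_R}}

\title{On stable sign-changing solutions of odd sublinear equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the zero Dirichlet problem for $-\Delta u=f(u)$ in a bounded convex domain $\Omega\subset\R^N$, where $f$ is odd and $f(s)/s$ decreases for $s>0$. Global minimizers of the energy then have a constant sign, and the question is whether convexity forces the same for all stable solutions. We show that it does not, in any dimension $N\geq3$. For $f(s)=s+\eps^2s/(1+s^2)$ with small $\eps$, we construct smooth uniformly convex domains carrying strictly stable solutions with arbitrarily many nodal domains. If $N\geq4$, then $f$ can be taken concave on $(0,+\infty)$. Sign-changing local minimizers also exist for $f(s)=s+|s|^{q-2}s$ whenever $1<q<\frac{4N-10}{2N-3}$. In all these examples the least nodal energy lies strictly below the mountain pass level, as was previously known to happen in dumbbell domains.
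\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the Dirichlet problem
\begin{equation}\label{eq:P}\tag{$P$}
\left\{
\begin{aligned}
-\Delta u&=f(u)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain and $f$ is a locally H\"older continuous function of at most linear growth. Solutions of \eqref{eq:P} belong to $C^2(\overline\Omega)$, and they are the critical points of
$$
I(u):=\frac12\int_\Omega|\nabla u|^2-\int_\Omega F(u),\quad u\in H_0^1(\Omega),
\qquad\text{where}\quad F(s):=\int_0^sf(t)\,dt.
$$
We are interested in nonlinearities which are \textit{odd} and \textit{sublinear}. The latter means that $f(s)/s$ is strictly decreasing on $(0,+\infty)$ and
$$
\lim_{s\to+\infty}\frac{f(s)}{s}<\lambda_1(\Omega)<\lim_{s\to0+}\frac{f(s)}{s}\leq+\infty,
$$
where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$. For such $f$, the problem \eqref{eq:P} has exactly one positive solution $\varphi$, see \cite{BO}.

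\begin{definition}
A solution $u$ of \eqref{eq:P} is called \textit{stable} if it is a local minimizer of $I$ in $H_0^1(\Omega)$. If, in addition, $f\in C^1(\R)$ and the first Dirichlet eigenvalue of $-\Delta-f'(u)$ in $\Omega$ is positive, then $u$ is called \textit{strictly stable}.
\end{definition}

A strictly stable solution attracts all nearby solutions of $u_t=\Delta u+f(u)$, so it is stable in each of the usual senses.

\subsection{Sign of stable solutions}

By the theorem of Casten and Holland \cite{CH} and Matano \cite{Matano}, stable solutions of the Neumann problem in a convex domain are constant. The natural Dirichlet counterpart would say that \textit{stable solutions of \eqref{eq:P} in a convex domain do not change sign}. This question goes back to Lin and Ni, and the answer is affirmative for balls, see the survey \cite{Ni}. For general $f$ the answer is negative: Sweers \cite{Sweers} found a sign-changing \textit{global} minimizer in a convex domain. Further constructions of stable sign-changing solutions, along with instability results, were given by Dancer and Guo \cite{DG}.

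A sign-changing global minimizer cannot occur if $f$ is odd and sublinear. Indeed, in this case $I(|u|)=I(u)$, and the strong maximum principle shows that $\pm\varphi$ are the only global minimizers. Neither sign is preferred by the equation, so a stable nodal set has to be held in place by the shape of the domain. Dumbbell domains can do this. Bonheure, Moreira dos Santos, Parini, Tavares, and Weth \cite{BDSPTW} studied the levels
\begin{align*}
c_{\rm nod}&:=\inf\{I(u):~u\text{ is a sign-changing solution of }\eqref{eq:P}\},\\
c_{\rm mp}&:=\inf\Big\{\max_{t\in[0,1]}I(p(t)):~p\in C([0,1],H_0^1(\Omega)),~p(0)=-\varphi,~p(1)=\varphi\Big\}
\end{align*}
for a class of odd sublinear nonlinearities. They obtained sign-changing local minimizers and the inequality $c_{\rm nod}<c_{\rm mp}$ in suitable dumbbells, and they proved that $c_{\rm nod}=c_{\rm mp}$ in balls and annuli when $f\in C^1$.

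For convex domains, the following two questions have, as far as we know, remained open.
\begin{enumerate}
\item If $f$ is odd and sublinear, does every stable solution have a constant sign?
\item Under the same assumptions, does $c_{\rm nod}=c_{\rm mp}$ hold whenever sign-changing solutions exist?
\end{enumerate}
Unexpected behavior of stable solutions in convex domains has been found recently in \cite{Zhang,Blowup}, but those works deal with positive solutions.

\subsection{Odd nonlinearities in convex domains. Statements of main results}

We answer both questions in the negative for every $N\geq3$. A smooth bounded domain is called \textit{uniformly convex} if all principal curvatures of its boundary are positive. We set
$$
q_N:=\frac{4N-10}{2N-3},
$$
so that $q_3=2/3$, $q_4=6/5$, and $q_N$ increases to $2$ as $N\to+\infty$.

\begin{theorem}\label{thm:1}
Let $N\geq3$, $0\leq q<q_N$, and $k\in\mathbb{N}$. For every sufficiently small $\eps>0$ there exists a $C^\infty$-smooth uniformly convex domain $\Omega\subset\R^N$ such that
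\begin{equation}\label{eq:f1}
f(s)=s+\eps^2s\,(1+s^2)^{\frac{q-2}{2}}
\end{equation}
is sublinear and \eqref{eq:P} has a strictly stable solution with at least $k+1$ nodal domains, among which both signs occur.
\end{theorem}

The nonlinearity \eqref{eq:f1} is odd, increasing, and real-analytic. The choice $q=0$ is allowed for all $N\geq3$ and gives $f(s)=s+\eps^2s/(1+s^2)$. The choice $q=1$ is allowed for all $N\geq4$ and makes $f$ concave on $(0,+\infty)$.

Our second result concerns the model subhomogeneous equation. Here $f$ contains no small parameter and does not depend on $k$.

\begin{theorem}\label{thm:2}
Let $N\geq4$, $1<q<q_N$, and $k\in\mathbb{N}$. There exists a $C^\infty$-smooth uniformly convex domain $\Omega\subset\R^N$ with $\lambda_1(\Omega)>1$ such that \eqref{eq:P} with
$$
f(s)=s+|s|^{q-2}s
$$
has a stable solution with at least $k+1$ nodal domains, among which both signs occur.
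\end{theorem}

In particular, each $q\in(1,2)$ is covered in all sufficiently high dimensions. The last theorem answers the second question.

\begin{theorem}\label{thm:3}
The domain $\Omega$ and the solution $u$ in Theorems \ref{thm:1} and \ref{thm:2} can be chosen in such a way that $c_{\rm nod}\leq I(u)<c_{\rm mp}$.
\end{theorem}

\begin{remark}
Strict stability of $u$ does not depend on the values of $f(s)$ for $|s|>\|u\|_\infty$. Hence \eqref{eq:f1} can be modified there so that it stays smooth, odd, and sublinear, and acquires a positive zero. Theorem \ref{thm:1} therefore also gives examples in which $-F$ is an even double-well potential.
\end{remark}

\begin{remark}
Our results do not cover the case $N=2$, the pure power $f(s)=|s|^{q-2}s$, or the cubic nonlinearity $f(s)=\lambda(s-s^3)$. We also do not know whether the bound $q<q_N$ is necessary.
\end{remark}

Let us describe the mechanism. Put $n:=N-1$. The domain $\Omega$ is a very wide convex lens whose thickness is slightly less than $\pi$, so that the linear part of $f$ is almost resonant across the lens. To the leading order, \eqref{eq:P} becomes an equation in $\R^n$ with a positive \textit{convex} potential $V$. We arrange that solutions of this equation change sign in thin spherical layers. Because of the near-resonance, a layer of radius $r$ has energy approximately proportional to
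$$
r^{n-1}V(r)^{-\alpha},\qquad\text{where}\quad\alpha:=\frac{2+q}{2(2-q)}.
$$
This quantity is constant for $V=r^\beta$ with $\beta:=(n-1)/\alpha$, and the assumption $q<q_N$ says exactly that $\beta>1$. We can then let $V$ oscillate about $r^\beta$ without losing convexity, and each oscillation traps a layer.

Two of the ingredients are known. The approximation of a thin convex domain by a Schr\"odinger operator with a convex potential is classical for eigenvalue problems \cite{GJ,FS}, and it is used for positive stable solutions in \cite{Blowup}. Stable layers near local minimizers of an interfacial energy go back to Kohn and Sternberg \cite{KS}, see also \cite{Modica} for the energy estimates and \cite{Nakashima} for inhomogeneous equations. The new point is that near-resonance makes such local minimizers compatible with convexity.

Section \ref{sec:aux} introduces the reduced nonlinearity and the potential. In Section \ref{sec:reduced}, we solve the reduced problem. Section \ref{sec:lift} contains the proofs of Theorems \ref{thm:1} and \ref{thm:2}, and Section \ref{sec:levels} contains the proof of Theorem \ref{thm:3}.

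\section{Auxiliary results}\label{sec:aux}

From now on, $k\in\mathbb{N}$ is fixed and $f(s)=s+\eps^2g(s)$, where one of the following cases takes place:
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{I} $g(s)=s(1+s^2)^{(q-2)/2}$ and $0\leq q<q_N$.
\item\label{II} $g(s)=|s|^{q-2}s$ and $1<q<q_N$.
\end{enumerate}
In the case \ref{II}, the substitution $u=\eps^{2/(2-q)}\tilde u$ turns \eqref{eq:P} into the problem of Theorem \ref{thm:2} and multiplies $I$ by a positive constant. Both cases can thus be treated together.

We write $G(s):=\int_0^sg(t)\,dt$. The ball of radius $r$ centered at the origin of $\R^n$ is denoted by $B_r$, and $\omega:=|\partial B_1|$. Radial functions of $y\in\R^n$ are identified with functions of $r=|y|$.

\subsection{Averaged nonlinearity}

For a function $A$ of $z\in(-\pi/2,\pi/2)$, which may depend on other variables as well, put
$$
\langle A\rangle:=\frac2\pi\int_{-\pi/2}^{\pi/2}A\cos z\,dz.
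$$
Define
$$
\gamma(s):=\langle g(s\cos z)\rangle,
\qquad
\Gamma(s):=\int_0^s\gamma(t)\,dt=\frac2\pi\int_{-\pi/2}^{\pi/2}G(s\cos z)\,dz.
$$
In the case \ref{I}, $\gamma$ is smooth and $\gamma'$ is bounded. In the case \ref{II}, $\gamma$ is a positive multiple of $g$. In both cases, $\gamma$ is odd and $\gamma(s)/s$ has negative derivative on $(0,+\infty)$. This quotient tends to $0$ at infinity, and its limit at zero is $1$ or $+\infty$, respectively.

Consequently, for each $\lambda\in(0,1)$ the equation $\gamma(m)=\lambda m$ has a unique positive root $m(\lambda)$, which is smooth and decreasing in $\lambda$. We introduce
$$
W(\lambda,s):=\int_{|s|}^{m(\lambda)}(\gamma(t)-\lambda t)\,dt,
\qquad
\sigma(\lambda):=\int_{-m(\lambda)}^{m(\lambda)}\sqrt{2W(\lambda,s)}\,ds.
$$
The function $W(\lambda,\cdot)$ is nonnegative, vanishes only at $\pm m(\lambda)$, and tends to $+\infty$ at infinity. It differs from $\lambda s^2/2-\Gamma(s)$ by a quantity independent of $s$.

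\begin{lemma}\label{lem:sigma}
As $\lambda\to0+$, the product $\lambda^{1/(2-q)}m(\lambda)$ has a finite positive limit, and $\lambda^\alpha\sigma(\lambda)\to C_0\in(0,+\infty)$. Moreover, there is $c>0$ such that
\begin{equation}\label{eq:Wlow}
W(\lambda,s)\geq c\lambda\, m(\lambda)^2\quad\text{for }|s|\leq m(\lambda)/2\text{ and all small }\lambda>0.
\end{equation}
\end{lemma}
\begin{proof}
For $s>0$ we have $0<g(s)s^{1-q}\leq1$, and $g(s)s^{1-q}\to1$ as $s\to+\infty$. Hence
$$
\gamma(s)s^{1-q}\leq C_q:=\frac2\pi\int_{-\pi/2}^{\pi/2}\cos^qz\,dz
\qquad\text{and}\qquad
\lim_{s\to+\infty}\gamma(s)s^{1-q}=C_q.
$$
Since $m=m(\lambda)\to+\infty$, we get $\lambda m^{2-q}\to C_q$. Furthermore, for every $t>0$ the quotient $\gamma(mt)/\gamma(m)$ tends to $t^{q-1}$, and it is bounded by $2t^{q-1}$ for small $\lambda$, uniformly in $t$. Thus, for $0<|s|\leq1$,
$$
\frac{W(\lambda,ms)}{\lambda m^2}=\int_{|s|}^1\Big(\frac{\gamma(mt)}{\gamma(m)}-t\Big)dt
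\to W_0(s):=\int_{|s|}^1(t^{q-1}-t)\,dt,
$$
and the left-hand side does not exceed $2\log(1/|s|)$. By dominated convergence,
$$
\frac{\sigma(\lambda)}{\sqrt\lambda\,m^2}\to\int_{-1}^1\sqrt{2W_0(s)}\,ds\in(0,+\infty).
$$
This proves the claim about $\sigma$, because $\alpha=\frac{2}{2-q}-\frac12$. The bound \eqref{eq:Wlow} holds since $W(\lambda,\cdot)$ decreases on $[0,m]$ and $W_0(1/2)>0$.
\end{proof}

\subsection{Convex potential}

Recall that $\beta=(n-1)/\alpha>1$. Fix $\theta\in(0,\beta-1)$ so small that $(\beta-\theta)(\beta-\theta-1)>\theta$, and set
$$
V_0(y):=\Theta\big(\sqrt{1+|y|^2}\big),
\qquad\text{where}\quad
\Theta(\rho):=\rho^{\beta+\theta/2}e^{\theta\sin\log\rho}.
$$
Denoting $b:=\rho\Theta'/\Theta=\beta+\theta/2+\theta\cos\log\rho$, we have $b>\beta-\theta>1$ and
$$
\rho^2\Theta''/\Theta=b(b-1)-\theta\sin\log\rho>0.
$$
The Hessian of $\sqrt{1+|y|^2}$ is positive definite. Therefore, $V_0$ is smooth and radially increasing, $V_0\geq1$, and $D^2V_0>0$ in $\R^n$.

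We will work with the potential $\mu V_0$ for small $\mu>0$. The following lemma bounds the cost of a sign change near the origin, and it is needed only for Theorem \ref{thm:3}. We denote $T_M(s):=\max\{-M,\min\{s,M\}\}$.

\begin{lemma}\label{lem:center}
There exist $C_1,\mu_0>0$ with the following property. Let $0<\mu<\mu_0$, $0<\eta\leq\sqrt\mu$, and $M:=m(\mu V_0(1))/2$. If $Z\in H^1(B_1)$ and $\int_{B_1}T_M(Z)\,dy=0$, then
\begin{equation}\label{eq:center}
\int_{B_1}\Big(\frac{\eta^2}2|\nabla Z|^2+W(\mu V_0,Z)\Big)dy\geq C_1\eta\mu^{-\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Below, $c$ stands for positive constants independent of $\mu$, $\eta$, and $Z$. By \eqref{eq:Wlow}, we have $W(\mu V_0,Z)\geq c\mu M^2$ on the set $D:=\{y\in B_1:|Z|<M\}$. If $|D|\geq|B_1|/2$, then the left-hand side of \eqref{eq:center} is at least $c\mu M^2\geq c\eta\sqrt\mu M^2$. Otherwise, by the $L^1$-Poincar\'e inequality, it is at least
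$$
\eta\int_D|\nabla Z|\sqrt{2W(\mu V_0,Z)}
\geq c\eta\sqrt\mu M\int_{B_1}|\nabla T_M(Z)|
\geq c\eta\sqrt\mu M\int_{B_1}|T_M(Z)|
\geq c\eta\sqrt\mu M^2.
$$
Lemma \ref{lem:sigma} gives $\sqrt\mu M^2\geq c\mu^{-\alpha}$, and \eqref{eq:center} follows.
\end{proof}

\begin{lemma}\label{lem:wells}
There exist radii $1<a_1<b_1<\dots<a_k<b_k<R$ and $\mu\in(0,\mu_0)$ such that $\mu V_0<1$ in $\BR$ and the function $w(r):=r^{n-1}\sigma(\mu V_0(r))$ satisfies
\begin{gather}
w_j:=\min_{[a_j,b_j]}w<\min\{w(a_j),w(b_j)\},\quad j=1,\dots,k,\label{eq:wells}\\
S:=\omega\Big(\sum_{j=1}^kw_j+\frac{w(R)}2\Big)<C_1\mu^{-\alpha}.\label{eq:S}
\end{gather}
\end{lemma}
\begin{proof}
With $\rho=\sqrt{1+r^2}$ and $t=\log\rho$, we have
$$
\widehat w(r):=r^{n-1}V_0(r)^{-\alpha}=(r/\rho)^{n-1}e^{-\alpha\theta(t/2+\sin t)}.
$$
The function $t/2+\sin t$ is larger at $2\pi/3$ than at $\pi/3$ and at $\pi$. For $l\in\mathbb{N}$, let $a_j$, $c_j$, $b_j$ be the radii at which $t-2\pi(l+j)$ equals $\pi/3$, $2\pi/3$, $\pi$, respectively, and let $R$ correspond to $t=2\pi(l+k+1)$. Since $r/\rho\to1$ and $\widehat w(r)\to0$ as $r\to+\infty$, we can fix $l$ so large that
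$$
\widehat w(c_j)<\min\{\widehat w(a_j),\widehat w(b_j)\}\ \text{ for all }j,
\qquad
\omega C_0\Big(\sum_{j=1}^k\widehat w(c_j)+\widehat w(R)\Big)<C_1.
$$
By Lemma \ref{lem:sigma}, $\mu^\alpha w\to C_0\widehat w$ on $[0,R]$ as $\mu\to0$. Any sufficiently small $\mu$ is therefore suitable.
\end{proof}

\section{The reduced problem}\label{sec:reduced}

We fix $a_j$, $b_j$, $R$, $\mu$ from Lemma \ref{lem:wells} and $M$ from Lemma \ref{lem:center}. We also put $r_0:=a_1$ and $r_j:=b_j$ for $j=1,\dots,k$. Given $\eta>0$ and a potential $V$, consider the problem
\begin{equation}\label{eq:red}
-\eta^2\Delta U+VU-\gamma(U)=\delta\ \text{ in }B_R,\qquad U=0\ \text{ on }\partial B_R,
\end{equation}
with a constant $\delta\in\R$. For $\delta=0$, its energy functional is
$$
E(Z):=\int_{B_R}\Big(\frac{\eta^2}{2}|\nabla Z|^2+\frac12VZ^2-\Gamma(Z)\Big)dy.
$$
The goal of this section is the following result.

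\begin{proposition}\label{prop:red}
There exist $\eta>0$, a radial function $V\in C^\infty(\R^n)$ with $V>0$ and $D^2V>0$, and a radial solution $U\in C^2(\BR)$ of \eqref{eq:red} with $\delta=0$ such that the following assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{red:1} $(-1)^jU(r_j)>0$ for $j=0,\dots,k$.
\item\label{red:2} For every small $\delta>0$, the problem \eqref{eq:red} with the right-hand side $\pm\delta$ has a solution $U_{\pm\delta}\in C^2(\BR)$. These solutions satisfy $U_{-\delta}\leq U\leq U_\delta$ and converge to $U$ uniformly as $\delta\to0$.
\item\label{red:3} $E(U)<E_*:=\inf\{E(Z):~Z\in H_0^1(B_R),~\int_{B_1}T_M(Z)\,dy=0\}$.
\item\label{red:4} In the case \ref{I}, there is $\psi\in C^\infty(\BR)$ such that $\psi>0$ and $-\eta^2\Delta\psi+V\psi-\gamma'(U)\psi=1$ in $\BR$.
\end{enumerate}
\end{proposition}

\subsection{Minimization under sign constraints}

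Define
\begin{gather*}
\F(Z):=\int_{B_R}\Big(\frac{\eta^2}2|\nabla Z|^2+W(\mu V_0,Z)\Big)dy,\\
\K:=\{Z\in H_0^1(B_R):~Z\text{ is radial},~(-1)^{j-1}Z(a_j)\geq0,~(-1)^jZ(b_j)\geq0\text{ for }j=1,\dots,k\}.
\end{gather*}
A weakly convergent sequence of radial functions in $H_0^1(B_R)$ converges uniformly on compact subsets of $(0,R]$. Hence $\K$ is weakly closed, and $\F$ attains its minimum over $\K$. Notice also that $\K$ contains the pointwise maximum and minimum of any two of its elements.

\begin{lemma}\label{lem:inactive}
If $\eta>0$ is sufficiently small, then $\min_\K\F<C_1\eta\mu^{-\alpha}$, and no minimizer of $\F$ over $\K$ vanishes at any of the radii $a_j$, $b_j$.
\end{lemma}
\begin{proof}
We use the standard estimates for transition layers, cf.\ \cite{Modica,KS}. First, we show that
\begin{equation}\label{eq:upper}
\limsup_{\eta\to0}\,\eta^{-1}\min_\K\F\leq S.
\end{equation}
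Choose $s_j\in(a_j,b_j)$ with $w(s_j)=w_j$, and put $s_{k+1}:=R$ and $\lambda_j:=\mu V_0(s_j)$. For $\tau>0$, let $P_j$ be the odd function which solves $P_j'=\sqrt{2W(\lambda_j,P_j)+\tau^2}$ until it reaches $\pm m(\lambda_j)$, and which is constant afterwards. Then $P_j'$ has compact support and
$$
\int_\R\Big(\frac12|P_j'|^2+W(\lambda_j,P_j)\Big)dt\leq\int_\R|P_j'|^2dt\leq\sigma(\lambda_j)+2\tau m(\lambda_j).
$$
For small $\eta$, the function
$$
Z(r):=m(\mu V_0(r))\prod_{j=1}^{k+1}\frac{P_j((s_j-r)/\eta)}{m(\lambda_j)}
$$
belongs to $\K$. Outside intervals of length $O(\eta)$ around the points $s_j$, its energy density is $O(\eta^2)$. Rescaling by $\eta$ within these intervals, and noting that only half of the last one lies in $[0,R]$, we get $\limsup_{\eta\to0}\eta^{-1}\F(Z)\leq S+C\tau$. Letting $\tau\to0$ proves \eqref{eq:upper}. Together with \eqref{eq:S}, this gives the first claim.

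Suppose that the second claim fails for minimizers $Z_\eta$ along a sequence $\eta\to0$. Each $Z_\eta$ has a zero $\xi_j^\eta\in[a_j,b_j]$ for every $j$, and we choose it at an endpoint whenever possible. Along a subsequence, $\xi_j^\eta\to\xi_j$, and at least one $\xi_j$ is an endpoint of $[a_j,b_j]$. Since $\F(Z_\eta)\to0$, we may also assume that $|Z_\eta|\to m(\mu V_0)$ a.e.

Fix $\xi=\xi_j$ and a small $\tau>0$. Choose $\xi^-\in(\xi-\tau,\xi)$ and $\xi^+\in(\xi,\xi+\tau)$ at which the latter convergence holds. The energy density is at least $\eta|Z_\eta'|\sqrt{2W(\mu V_0,Z_\eta)}$, and $Z_\eta$ vanishes between $\xi^-$ and $\xi^+$ for small $\eta$. Hence the shell $\xi^-<r<\xi^+$ contributes to $\eta^{-1}\F(Z_\eta)$ at least
$$
\omega(\xi-\tau)^{n-1}\sum_\pm\int_0^{|Z_\eta(\xi^\pm)|}\min_{|r-\xi|\leq\tau}\sqrt{2W(\mu V_0(r),s)}\,ds.
$$
As $\eta\to0$ and then $\tau\to0$, this expression tends to $\omega w(\xi)$. The same argument on one side of $R$ gives $\omega w(R)/2$. The shells are disjoint for small $\tau$, so \eqref{eq:wells} yields
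$$
\liminf_{\eta\to0}\eta^{-1}\F(Z_\eta)\geq\omega\Big(\sum_{j=1}^kw(\xi_j)+\frac{w(R)}2\Big)>S,
$$
contrary to \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:red}}

Fix $\eta\leq\sqrt\mu$ as in Lemma \ref{lem:inactive}. We do not know that minimizers of $\F$ over $\K$ are isolated. We therefore use the persistence of the whole set of minimizers under small perturbations of the functional, in the manner of \cite[Sections 3.2 and 5.1]{BT}.

The set of minimizers is weakly compact, and each minimizer is positive at $a_1$. Hence all of them are positive on one closed interval $\Lambda\subset(0,R)$ centered at $a_1$. Take a smooth radial function $\chi\geq0$, $\chi\not\equiv0$, supported in $\{|y|\in\Lambda\}$, and define
$$
\F_{t,\delta}(Z):=\F(Z)+\frac t2\int_{B_R}\chi Z^2\,dy-\delta\int_{B_R}Z\,dy,\qquad t\geq0,\quad\delta\in\R.
$$
In the rest of the proof, minimizers are always taken over $\K$. As $(t,\delta)\to(0,0)$, minimizers of $\F_{t,\delta}$ stay bounded in $H_0^1(B_R)$, and their weak limit points minimize $\F$. By Lemma \ref{lem:inactive}, there is $t_0>0$ such that for $t,|\delta|<t_0$ every minimizer of $\F_{t,\delta}$ satisfies all constraints strictly and is positive on $\Lambda$.

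Such a minimizer is a critical point among radial functions. By averaging test functions over rotations, we see that it solves \eqref{eq:red} with
$$
V:=\mu V_0+t\chi.
$$
By elliptic regularity, these minimizers form a precompact subset of $C^2(\BR)$. Decreasing $t_0$, we also have $D^2V>0$.

For any $Z_1,Z_2\in\K$, there holds
\begin{multline}\label{eq:lattice}
\F_{t,\delta_1}(\min\{Z_1,Z_2\})+\F_{t,\delta_2}(\max\{Z_1,Z_2\})\\
=\F_{t,\delta_1}(Z_1)+\F_{t,\delta_2}(Z_2)-(\delta_2-\delta_1)\int_{B_R}(Z_1-Z_2)_+\,dy.
\end{multline}
Let $Z_i$ minimize $\F_{t,\delta_i}$, $i=1,2$. If $\delta_1<\delta_2$, then \eqref{eq:lattice} gives $Z_1\leq Z_2$. If $\delta_1=\delta_2$, then it shows that $\min\{Z_1,Z_2\}$ and $\max\{Z_1,Z_2\}$ are minimizers too.

The function $e(t):=\min_\K\F_{t,0}$ is concave, being an infimum of affine functions. It thus has a second-order Taylor expansion at almost every point. Moreover, $e(t)\to e(0)<C_1\eta\mu^{-\alpha}$ as $t\to0$. We fix $t\in(0,t_0)$ at which the expansion exists and $e(t)<C_1\eta\mu^{-\alpha}$, and we let $U$ be a minimizer of $\F_{t,0}$. The assertion \ref{red:1} holds because the constraints are strict. The assertion \ref{red:3} follows from Lemma \ref{lem:center}, since $\F_{t,0}\geq\F$ and $\F_{t,0}-E$ is constant.

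We claim that $U$ is the only minimizer of $\F_{t,0}$. Any minimizer $Z$ satisfies $e(t+\tau)\leq e(t)+\frac\tau2\int\chi Z^2$ for small $\tau$ of either sign, and hence
\begin{equation}\label{eq:eprime}
e'(t)=\frac12\int_{B_R}\chi Z^2\,dy.
\end{equation}
Apply this to the minimizers $\max\{U,Z\}$ and $\min\{U,Z\}$. They are ordered and positive on $\Lambda$, so they coincide where $\chi>0$. Since $\gamma(s)+Cs$ is nondecreasing for a large $C$, their difference $D\geq0$ satisfies $-\eta^2\Delta D+(V+C)D\geq0$. The strong maximum principle gives $D\equiv0$, that is, $Z=U$.

Now let $U_{\pm\delta}$ be any minimizers of $\F_{t,\pm\delta}$. They are ordered as required by \eqref{eq:lattice}, and they converge to $U$ by compactness and uniqueness. This proves \ref{red:2}.

It remains to prove \ref{red:4}. In the case \ref{I}, $U$ is smooth. Let $\zeta>0$ be the first Dirichlet eigenfunction of $L:=-\eta^2\Delta+V-\gamma'(U)$ in $B_R$. It is radial, so $U+s\zeta\in\K$ for small $|s|$, and the first eigenvalue of $L$ is nonnegative. Suppose that it is zero. Then $\F_{t,0}(U+s\zeta)=e(t)+o(s^2)$. Taking $s=-K\tau$ with a fixed $K>0$ and using \eqref{eq:eprime}, we obtain
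$$
e(t+\tau)\leq\F_{t+\tau,0}(U-K\tau\zeta)=e(t)+\tau e'(t)-K\tau^2\int_{B_R}\chi U\zeta\,dy+o(\tau^2).
$$
The last integral is positive and $K$ is arbitrary, which contradicts the second-order expansion of $e$ at $t$. Hence the first eigenvalue of $L$ is positive. The solution of $L\psi=1$ in $B_R$ with $\psi=1$ on $\partial B_R$ then exists, and it is positive by the maximum principle.
\qed

\section{Thin convex domains. Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:lift}

Let $\eta$, $V$, and $U$ be given by Proposition \ref{prop:red}. We write points of $\R^N$ as $(x,z)\in\R^n\times\R$ and use the slow variable
$$
y:=\eps\eta x,\qquad\text{so that}\qquad\Delta=\eps^2\eta^2\Delta_y+\partial_z^2.
$$
For small $\eps>0$, define
\begin{equation}\label{eq:Omega}
\Omega:=\Big\{(x,z):~\Big(\frac{2z}\pi\Big)^2+\eps^2V(y)+e^{(|y|^2-R^2)/\eps}<1\Big\}.
\end{equation}
The left-hand side of the inequality in \eqref{eq:Omega} is smooth, has a positive definite Hessian, and is less than $1$ at the origin. Thus $\Omega$ is a $C^\infty$-smooth uniformly convex domain. In $\overline\Omega$ we have
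$$
|y|<R\qquad\text{and}\qquad|z|\leq h_0(y):=\frac\pi2\sqrt{1-\eps^2V(y)}.
$$
Since $\max h_0<\pi/2$, it follows that $\lambda_1(\Omega)>1$. For any fixed $R'<R$, the part of $\partial\Omega$ over $\{|y|\leq R'\}$ consists of two graphs $z=\pm h(y)$, where $h-h_0=o(\eps^2)$ in $C^2(\overline{B_{R'}})$.

\subsection{Construction of barriers}

Let $Q:=B_R\times(-\pi/2,\pi/2)$. Given $Z\in C^\infty(\BR)$ and a function $A\in C^\infty(\overline Q)$ which is even in $z$, both independent of $\eps$, we put
$$
\Phi[Z,A]:=Z(y)\cos z-\eps^2\int_0^z\sin(z-t)\big(\eta^2\Delta_yZ(y)\cos t+A(y,t)\big)\,dt.
$$
This expression is linear in $(Z,A)$ and even in $z$. Direct differentiation gives
\begin{equation}\label{eq:Phi}
\Phi[Z,A]=Z\cos z+O(\eps^2),\qquad(-\Delta-1)\Phi[Z,A]=\eps^2A+O(\eps^4),
\end{equation}
uniformly in $\overline Q$. The reduced equation enters through the boundary values.

\begin{lemma}\label{lem:lift}
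Let $d>0$ and assume that $-\eta^2\Delta_yZ+VZ-\langle A\rangle\geq2d$ in $\BR$. Then the following assertions hold for all sufficiently small $\eps$:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{lift:1} If $Z>0$ on $\partial B_R$, then $\Phi[Z,A]>d\eps^2$ on $\partial\Omega$.
\item\label{lift:2} If $Z>0$ in $\BR$, then $\Phi[Z,A]>d\eps^2$ in $\overline\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Phi=\Phi[Z,A]$. Since $h_0=\frac\pi2-\frac\pi4\eps^2V+O(\eps^4)$, we have
\begin{equation}\label{eq:trace}
\Phi(y,h_0(y))=\frac\pi4\eps^2\big(VZ-\eta^2\Delta_yZ-\langle A\rangle\big)+O(\eps^4)\geq\frac\pi2d\eps^2+O(\eps^4)
\end{equation}
uniformly in $\BR$. Moreover, $\partial_z\Phi=-Z\sin z+O(\eps^2|z|)$. Therefore, over any compact set on which $Z>0$, the function $\Phi$ decreases in $|z|$ for small $\eps$, and so $\Phi(y,z)\geq\Phi(y,h_0(y))>d\eps^2$ for $|z|\leq h_0(y)$. This proves \ref{lift:2}.

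For \ref{lift:1}, choose $R'<R$ such that $Z>0$ for $R'\leq|y|\leq R$. The previous argument covers the boundary points with $|y|\geq R'$. At the remaining ones we have $|z|=h_0(y)+o(\eps^2)$, and the claim follows from \eqref{eq:trace}.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\kappa>0$. For every sufficiently small $\eps>0$, the problem \eqref{eq:P} in the domain \eqref{eq:Omega} has a stable solution $u$ such that
\begin{equation}\label{eq:close}
|u(x,z)-U(y)\cos z|\leq\kappa\quad\text{in }\Omega.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{prop:red} \ref{red:2}, we can fix $\delta>0$ with $|U_{\pm\delta}-U|<\kappa/2$. Add a small positive constant to $U_\delta$, subtract it from $U_{-\delta}$, and approximate the results in $C^2(\BR)$ by smooth functions. This gives $Z^\pm\in C^\infty(\BR)$ such that
$$
Z^-<U<Z^+,\qquad|Z^\pm-U|<\frac\kappa2,\qquad
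\pm\big(-\eta^2\Delta_yZ^\pm+VZ^\pm-\gamma(Z^\pm)\big)\geq\frac{3\delta}4
\quad\text{in }\BR.
$$
In particular, $\pm Z^\pm>0$ on $\partial B_R$. Next, choose $A^\pm\in C^\infty(\overline Q)$, even in $z$, with $|A^\pm-g(Z^\pm\cos z)|\leq\delta/8$. Then $|\langle A^\pm\rangle-\gamma(Z^\pm)|\leq\delta/4$, and hence
\begin{equation}\label{eq:margin}
\pm\big(-\eta^2\Delta_yZ^\pm+VZ^\pm-\langle A^\pm\rangle\big)\geq\frac\delta2\quad\text{in }\BR.
\end{equation}
Define
$$
\overline u:=\Phi[Z^+,A^+]-\frac{\delta\eps^2}4,\qquad
\underline u:=\Phi[Z^-,A^-]+\frac{\delta\eps^2}4.
$$
In view of \eqref{eq:margin}, Lemma \ref{lem:lift} \ref{lift:1} applies to the pairs $\pm(Z^\pm,A^\pm)$ with $d=\delta/4$, and it gives $\underline u<0<\overline u$ on $\partial\Omega$. Lemma \ref{lem:lift} \ref{lift:2} applies to $(Z^+-Z^-,A^+-A^-)$ with $d=\delta/2$, and it gives $\underline u<\overline u$ in $\overline\Omega$. By \eqref{eq:Phi} and the continuity of $g$,
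$$
-\Delta\overline u-f(\overline u)=\eps^2\Big(A^++\frac\delta4-g(Z^+\cos z)+o(1)\Big)>0\quad\text{in }\Omega
$$
for small $\eps$. In the same way, $-\Delta\underline u-f(\underline u)<0$ in $\Omega$.

By the variational form of the method of sub- and supersolutions \cite[Chapter I, Theorem 2.4]{Struwe}, $I$ has a minimizer $u$ over $\{v\in H_0^1(\Omega):\underline u\leq v\leq\overline u\}$, and $u$ solves \eqref{eq:P}. If $\overline u-u$ vanished at an interior point, then at this minimum point we would have $-\Delta(\overline u-u)>f(\overline u)-f(u)=0$, which is impossible. Arguing likewise for $\underline u$, we get $\underline u<u<\overline u$ in $\overline\Omega$.

Thus $u$ is a local minimizer of $I$ with respect to the uniform norm, and hence with respect to the $C^1$-norm. By the theorem of Brezis and Nirenberg \cite{BN}, a $C^1$-local minimizer of $I$ is also an $H_0^1$-local minimizer, so $u$ is stable. Finally, \eqref{eq:close} follows from \eqref{eq:Phi} and the bound $|Z^\pm-U|<\kappa/2$.
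\end{proof}

In the rest of the paper, $u$ is the solution from Proposition \ref{prop:lift}. We first take $\kappa$ small and then take $\eps$ small depending on $\kappa$.

\subsection{Nodal domains}

We show that
\begin{equation}\label{eq:sign}
(-1)^ju>0\quad\text{on }\Sigma_j:=\{(x,z)\in\Omega:|y|=r_j\},\qquad j=0,\dots,k.
\end{equation}
The functions $u$ and $\Delta u$ are bounded independently of $\kappa\leq1$ and $\eps$. Near $\Sigma_j$, the boundary of $\Omega$ consists of two graphs over the $x$-space with uniformly bounded $C^2$-norms. Local elliptic estimates up to the boundary therefore bound $u(x,\cdot)$ in $C^{1,1/2}([-h(r_j),h(r_j)])$ for $|y|=r_j$, uniformly in $x$, $\kappa$, and $\eps$. Interpolation with \eqref{eq:close} yields
$$
|\partial_zu+U(r_j)\sin z|\leq C\kappa^{1/3}\quad\text{on }\Sigma_j.
$$
Let $\kappa$ be small, and recall that $(-1)^jU(r_j)>0$. For $|z|\leq\pi/4$, the inequality \eqref{eq:sign} follows from \eqref{eq:close}. For $\pi/4\leq|z|\leq h(r_j)$, the function $(-1)^ju$ is strictly decreasing in $|z|$ and vanishes at $|z|=h(r_j)$. This proves \eqref{eq:sign}.

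A path in $\Omega$ from $\Sigma_i$ to $\Sigma_j$ with $i<j$ has to meet $\Sigma_{i+1}$, so $u$ changes sign along it. Hence $\Sigma_0,\dots,\Sigma_k$ lie in $k+1$ distinct nodal domains of alternating signs.

Since $u\not\equiv0$, we also have
$$
\lambda_1(\Omega)\int_\Omega u^2\leq\int_\Omega f(u)u<\lim_{s\to0+}\frac{f(s)}s\int_\Omega u^2.
$$
Together with $\lambda_1(\Omega)>1$, this shows that $f$ is sublinear. Theorem \ref{thm:2} is proved.
\qed

\subsection{Strict stability}

Assume that the case \ref{I} takes place, and let $\psi$ be given by Proposition \ref{prop:red} \ref{red:4}. The function $A:=g'(U\cos z)\,\psi\cos z$ is smooth and even in $z$, and $\langle A\rangle=\gamma'(U)\psi$. By Lemma \ref{lem:lift} \ref{lift:2} with $d=1/2$, the function $\Psi:=\Phi[\psi,A]-\eps^2/2$ is positive in $\overline\Omega$. Using \eqref{eq:Phi} and \eqref{eq:close}, we get
\begin{align*}
-\Delta\Psi-f'(u)\Psi
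&=\eps^2\Big(\frac12+\big(g'(U\cos z)-g'(u)\big)\psi\cos z+O(\eps^2)\Big)\\
&\geq\eps^2\Big(\frac12-C\kappa-C\eps^2\Big)>0
\end{align*}
for small $\kappa$ and $\eps$. Let $\phi>0$ be the first Dirichlet eigenfunction of $-\Delta-f'(u)$, with the eigenvalue $\lambda$. Denoting by $\nu$ the outer normal, we obtain from Green's formula that
$$
\lambda\int_\Omega\phi\Psi=\int_\Omega\phi\,(-\Delta\Psi-f'(u)\Psi)-\int_{\partial\Omega}\Psi\,\partial_\nu\phi>0.
$$
Thus $\lambda>0$, and Theorem \ref{thm:1} is proved.
\qed

\section{Energy levels. Proof of Theorem \ref{thm:3}}\label{sec:levels}

We regard any $v\in H_0^1(\Omega)$ as a function of $(y,z)$, extended by zero to $Q$, and consider the rescaled energy
$$
J(v):=\frac2\pi\,\eta^n\eps^{n-2}I(v)
=\frac2\pi\int_Q\Big(\frac{\eta^2}2|\nabla_yv|^2+\frac{v_z^2-v^2}{2\eps^2}-G(v)\Big)dy\,dz.
$$
Testing the equations for $u$ and $U$ by $u$ and $U$, respectively, we find that
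$$
J(u)=\frac2\pi\int_QH(u)\,dy\,dz,\qquad
E(U)=\frac2\pi\int_QH(U\cos z)\,dy\,dz,
$$
where $H(s):=g(s)s/2-G(s)$. The rescaled domains exhaust $Q$ as $\eps\to0$. Hence, by \eqref{eq:close}, $J(u)$ is as close to $E(U)$ as we wish when $\kappa$ and $\eps$ are small. Using Proposition \ref{prop:red} \ref{red:3}, we fix a number $E_1\in(E(U),E_*)$ and obtain
\begin{equation}\label{eq:Ju}
J(u)<E_1.
\end{equation}

Now take any $v\in H_0^1(\Omega)$ with $J(v)\leq E_1$. We decompose it as $v=Z\cos z+v^\perp$, where $Z:=\langle v\rangle\in H_0^1(B_R)$. For a.e.\ $y$, the function $v(y,\cdot)$ vanishes outside $[-h_0(y),h_0(y)]$, and $(\pi/2h_0)^2\geq1+\eps^2V$. Moreover, the first two Dirichlet eigenvalues of $-\partial_z^2$ on $(-\pi/2,\pi/2)$ are $1$ and $4$. Therefore,
\begin{equation}\label{eq:poinc}
\int(v_z^2-v^2)\,dz\geq\eps^2V\int v^2\,dz
\qquad\text{and}\qquad
\int(v_z^2-v^2)\,dz\geq3\int|v^\perp|^2\,dz.
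\end{equation}
Since $\min V>0$ and $G(s)=o(s^2)$ at infinity, the first inequality in \eqref{eq:poinc} and the bound $J(v)\leq E_1$ imply that $\|v\|_{L^2(Q)}\leq C$. Here and below, $C$ does not depend on $v$ and $\eps$. The second inequality in \eqref{eq:poinc} then gives $\|v^\perp\|_{L^2(Q)}\leq C\eps$. As $|g(s)|\leq1+|s|$, it follows that
$$
\Big|\frac2\pi\int_QG(v)\,dy\,dz-\int_{B_R}\Gamma(Z)\,dy\Big|\leq C\eps.
$$
By the Cauchy--Schwarz inequality, $\frac2\pi\int v^2dz\geq Z^2$ and $\frac2\pi\int|\nabla_yv|^2dz\geq|\nabla Z|^2$. Combining these estimates with the first inequality in \eqref{eq:poinc}, we arrive at
$$
E(Z)\leq J(v)+C\eps\leq E_1+C\eps<E_*
$$
for small $\eps$. By the definition of $E_*$, the continuous functional
$$
v\mapsto\int_{B_1}T_M(\langle v\rangle)\,dy
$$
therefore has no zeros on the set $\{J\leq E_1\}$. This functional is negative at $-\varphi$ and positive at $\varphi$, so every path from $-\varphi$ to $\varphi$ leaves that set. In view of \eqref{eq:Ju}, we conclude that $I(u)<c_{\rm mp}$. The inequality $c_{\rm nod}\leq I(u)$ holds because $u$ changes sign.
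\qed

\end{document}
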